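\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\title{The first cuspidal eigenvalue of the Siegel modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maass cusp forms for $\SL_n(\Z)$ have no exceptional Laplace eigenvalue, by theorems of Roelcke and Selberg for $n=2$ and of Miller for all $n$. We study the same question for $\Sp_{2n}(\Z)$. Let $\lambda_1(n)$ be the smallest eigenvalue of a cusp form and $\lambda_0(n)\sim n^3/3$ the bottom of the spectrum of the Siegel upper half-space. Using Arthur's classification, we prove that
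$$\lambda_1(n)=\lambda_0(n)-\frac{n^2}{3\delta}+O(n^{3/2}).$$
Here $\delta\in\{3,4,\dots,\infty\}$ is the least total degree of an orthogonal and a symplectic cusp form on general linear groups, spherical at all places, whose Rankin--Selberg $L$-function vanishes at the centre.

Thus Selberg's bound $\lambda_1(n)\geq\lambda_0(n)$ is true asymptotically. We prove that it is true for $n\leq 40$, and that it is true for all $n$ if and only if none of these central values vanishes. In particular, the bound for infinitely many $n$ would imply that $L(1/2,u)\neq0$ for every even Hecke--Maass cusp form $u$ for $\SL_2(\Z)$.
\end{abstract}

\tableofcontents

\section{Notation}\label{notation}

Put $G_n=\Sp_{2n}$, over $\Q$. A \emph{form} on $G_n$, on $\GL_m$ or on a product of such groups is an automorphic form that is right invariant under the standard maximal compact subgroup of the adelic group. Forms on $G_n$ are thus functions on $\Sp_{2n}(\Z)\backslash\Sp_{2n}(\R)/U(n)$. An \emph{eigenform} is a non-zero form that is an eigenfunction of all Hecke operators and all invariant differential operators.

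The Laplacian $\Delta$ is normalized so that its eigenvalue in the spherical principal series with parameter $\nu\in\mathbb C^n$ is
$$\lambda_0(n)-\sum_{j=1}^n\nu_j^2,\qquad \lambda_0(n)=\frac{n(n+1)(2n+1)}6 .$$
For $n=1$ this is four times the hyperbolic Laplacian. We write $\lambda_1(n)$ for the smallest eigenvalue of $\Delta$ on cusp forms.

Let $\cC$ be the set of self-dual cuspidal representations $\rho$ of the groups $\GL_d(\A)$, $d=d_\rho\geq1$, having a vector fixed by $O(d)\times\prod_p\GL_d(\Z_p)$. It contains the trivial character $\mathbf 1$. Its elements of degree $2$ are the even Hecke--Maass cusp forms for $\SL_2(\Z)$.

All $L$-functions are complete. We use the following facts, for $\rho,\rho'\in\cC$ (\cite{JS}, \cite{Sh81}, \cite{Sh97}, \cite{MW89}).
\begin{itemize}
\item The function $L(s,\rho\times\rho')$ is entire, except for simple poles at $0$ and $1$ when $\rho=\rho'$. Its zeros lie in $0<\re s<1$.
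\item It is invariant under $s\mapsto1-s$, all local $\epsilon$-factors being $1$. So a zero at $s=1/2$ has order at least $2$.
\item The function $L(s,\rho,\wedge^2)$ is finite and non-zero at the integers $\geq2$. At $s=1$ it has at most a simple pole. One calls $\rho$ \emph{symplectic} if there is a pole and \emph{orthogonal} otherwise. In the first case $d_\rho$ is even.
\end{itemize}
We define
$$\delta=\inf\{d_\tau+d_{\tau'}:\ \tau\in\cC\text{ orthogonal},\ \tau'\in\cC\text{ symplectic},\ L(1/2,\tau\times\tau')=0\}.$$
Then $3\leq\delta\leq\infty$, and $\delta=3$ exactly when $L(1/2,u)=0$ for some even Hecke--Maass cusp form $u$. We put $1/\infty=0$.

A \emph{letter} is a representation $\rho^u=\rho|\det|^u$ with $\rho\in\cC$ and $u\in\frac12\Z$. Its \emph{type} is $\rho$ and its \emph{exponent} is $u$. If $X$ is a multiset of letters, $-X$ is obtained by changing the sign of every exponent. A \emph{segment} is a sequence $[x,y]_\rho=(\rho^x,\rho^{x+1},\dots,\rho^y)$, and its centre is $(x+y)/2$.

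A \emph{parameter} for $G_n$ is a set $\psi$ of pairs $(\rho,b)$, with $\rho\in\cC$ and $b\geq1$, such that $\sum d_\rho b=2n+1$, where $b$ is odd if $\rho$ is orthogonal and even if $\rho$ is symplectic. We denote by $\mm(\psi)$ the multiset sum of the segments $[-(b-1)/2,(b-1)/2]_\rho$ for $(\rho,b)\in\psi$.

\section{Introduction}

The number $\lambda_0(n)$ is the bottom of the $L^2$-spectrum of the Siegel upper half-space, and a cuspidal eigenvalue below it is called exceptional. Selberg conjectured that congruence subgroups of $\SL_2(\Z)$ have none \cite{Se}. For the full modular group this is a theorem of Roelcke \cite{Ro} and Selberg. Miller \cite{Mi} extended it to $\SL_n(\Z)$ for every $n$, using the positivity of Rankin--Selberg coefficients.

For $\Sp_{2n}(\Z)$ that argument does not suffice, because the Arthur parameter of a cusp form may contain pairs $(\rho,b)$ with $b$ large, and these lower the eigenvalue. The general bounds for cusp forms come from their non-singularity \cite{DHL} and from the location of the poles of the standard $L$-function \cite{KR}. They give $b\leq n+1$ (see \cite{JL}), hence $\lambda_1(n)\geq(3/4-o(1))\lambda_0(n)$. To our knowledge even the leading term of $\lambda_1(n)$ has not been determined. We determine the first two terms. Theorems \ref{lower} and \ref{asymptotic} and Corollary \ref{equivalence} say the following.

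\medskip
{\sl One has $\lambda_1(n)=\lambda_0(n)-n^2/(3\delta)+O(n^{3/2})$. In particular $\lambda_1(n)\sim\lambda_0(n)$.

For $n\leq40$ one has $\lambda_1(n)>\lambda_0(n)$.

If $\delta=\infty$, then $\lambda_1(n)>\lambda_0(n)$ for all $n$. If $\delta<\infty$, then $\Sp_{2n}(\Z)$ has an exceptional eigenvalue for every sufficiently large $n$.}
\medskip

We do not decide whether $\delta$ is finite. No root number forces any of the central values to vanish, so one expects $\delta=\infty$. But even $\delta\neq3$ is the open problem of the non-vanishing of $L(1/2,u)$ for all even $u$. The result shows that Miller's theorem cannot be extended to all the Siegel modular groups without solving that problem.

There are two steps. First, if the parameter of a cusp form contains $(\rho,b)$ with $b\geq2$, then it contains a pair $(\rho',b-1)$ with $L(1/2,\rho\times\rho')=0$. This forces $b=O(\sqrt n)$. The method of this step is due to M{\oe}glin \cite[\S\S5.1, 6]{Mo11}: a pole of $L(s,\rho\times\pi)/L(s+1,\rho\times\pi)$ gives a residue of an Eisenstein series, and Arthur's classification restricts the possible residues.

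The second step is the main one. We show that a single vanishing value $L(1/2,\tau\times\tau')$ produces cusp forms whose parameters contain arbitrarily long chains
$$(\tau,1),\ (\tau',2),\ (\tau,3),\ (\tau',4),\ \dots$$
For length $2$ this is the phenomenon found by Piatetski-Shapiro for the Saito--Kurokawa lift \cite{PS}. The role of central values in the cuspidality of general square-integrable forms was studied by M{\oe}glin \cite{Mo08}. For long chains one must control Eisenstein series induced from non-cuspidal data. We do this by induction, with a Green formula deduced from Langlands' inner product formula and Franke's theorem \cite{Fr}.

We use Arthur's classification as stated in \cite{Ar13}. See \cite{AGIKMS} for the status of the results on which it rests, in particular the twisted weighted fundamental lemma. No other hypothesis is made, and the Ramanujan conjecture is not assumed.

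\section{Parameters of square-integrable forms}

Let $\psi_v$ be a localization of one of Arthur's global parameters, $\Pi_{\psi_v}$ its packet and $\phi_{\psi_v}$ the associated Langlands parameter. We need the following property.

\medskip
\noindent $(*)$ {\sl The packet $\Pi_{\psi_v}$ has a spherical member if and only if $\phi_{\psi_v}$ is a sum of characters $|\cdot|^z$. Such a member has Langlands parameter $\phi_{\psi_v}$, and it occurs with the trivial character of the component group.}

\subsection{The finite places}

At a finite place, $(*)$ is \cite[Lemma 4.1.1]{Ta} together with \cite[Proposition 7.4.1]{Ar13}.

\subsection{The real place}

The packets are defined by parabolic induction from those of bounded parameters. An induced representation has a spherical vector exactly when the inducing one does. So we may assume that $\psi_\infty$ is bounded.

If $\phi_{\psi_\infty}$ is a sum of characters $|\cdot|^z$, its centralizer is connected and its $L$-packet consists of the spherical representation. This representation lies in $\Pi_{\psi_\infty}$, with the trivial character, by \cite[Proposition 7.4.1]{Ar13}.

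Conversely, let $\pi\in\Pi_{\psi_\infty}$ be spherical, with parameter $\nu$. By \cite{AAM}, the packet is the one defined in \cite{ABV} by characteristic cycles. Hence the orbit of $\phi_{\psi_\infty}$ in the space of geometric parameters lies in the closure of the orbit of $\pi$. It suffices to see that the latter is closed.

Put $y=\exp(\pi i\nu)$. By \cite[Chapter 6]{ABV}, the orbit of $\pi$ corresponds to the orbit of the parabolic subgroup defined by $\nu$, under the centralizer of $y$, in a flag variety of the connected centralizer of $y^2$. This parabolic subgroup is stable under the involution $\mathrm{Ad}(y)$, so its orbit is closed. This proves $(*)$.

\subsection{Application to the discrete spectrum}

We say that an eigenform on $G_n$ \emph{has multiset} $\mm$ if its Satake parameters at all places are those of the isobaric sum of the letters of $\mm$. It \emph{has parameter} $\psi$ if it has multiset $\mm(\psi)$.

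\begin{prop}\label{arthur}
Every square-integrable eigenform on $G_n$ has a parameter. Every parameter is that of a square-integrable eigenform.
\end{prop}

We apply \cite[Theorem 1.5.2]{Ar13}. The first assertion follows from $(*)$. For the second, the central characters of the elements of $\cC$ are trivial, so $\psi$ is a discrete parameter for $G_n$. Arthur's character $\epsilon_\psi$ is made of root numbers $\epsilon(1/2,\rho\times\rho')$ and is therefore trivial. By $(*)$, the product of the spherical members of the local packets occurs in the discrete spectrum.

\medskip
The multiset of an eigenform is unique, by the classification theorem of Jacquet and Shalika \cite{JS}. We shall use the following observation, which holds because $\psi$ has no repetitions:
\begin{equation}\label{mult}
\operatorname{mult}\bigl(\rho^{(b-1)/2},\mm(\psi)\bigr)-\operatorname{mult}\bigl(\rho^{(b+1)/2},\mm(\psi)\bigr)=
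\begin{cases}1&\text{if }(\rho,b)\in\psi,\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{Properties of constant terms}

\subsection{Words}

Constant terms are normalized by the square root of the modulus character. Let $F$ be a form on $G_n$. Take its constant term along the standard parabolic subgroup with Levi factor $\GL_{d_1}\times\dots\times\GL_{d_k}\times G_{n'}$, and project it to the cusp forms. The result is a sum of vectors in representations
$$\rho_1|\det|^{u_1}\otimes\dots\otimes\rho_k|\det|^{u_k}\otimes\sigma,$$
multiplied by polynomials in the functions $\log|\det|$. The sequences $(\rho_1^{u_1},\dots,\rho_k^{u_k})$ that occur are the \emph{words} of $F$. A \emph{prefix} of $F$ is a non-empty initial part of a word. The same definitions apply on $\GL_m$. A non-zero form has at least one word, and a form on $G_n$ is cuspidal exactly when it has no prefix \cite[I.3]{MW95}.

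Each form to which we apply the lemmas of this section lies in the generalized eigenspace attached to some multiset $\mm$ of letters. Apply Proposition \ref{arthur} to $\sigma$, and then \cite{JS}. It follows that the entries of the words are letters, and that the multiset $X$ of any prefix satisfies
\begin{equation}\label{contained}
X+(-X)\subset\mm .
\end{equation}

Langlands' criterion \cite[I.4.11]{MW95} says that $F$ is square-integrable if and only if $\sum d_iu_i<0$ on every prefix. On $\GL_m$, modulo the centre, the condition is that every proper prefix have smaller mean exponent than the whole word, the means being weighted by the $d_i$. By \cite{MW89}, a square-integrable eigenform on $\GL_m$ has a single word, which is a segment, and the segment determines it up to a scalar.

Let $F_m$ be the constant term of $F$ along the maximal parabolic subgroup $Q_m$ with Levi factor $M_m=\GL_m\times G_{n-m}$. We decompose it according to the cuspidal support $X$ on the factor $\GL_m$ \cite[III.3.2]{MW95}, and write $F_m=\sum_XF_X$. Then $F_X\neq0$ exactly when $X$ is the multiset of a prefix of $F$.

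The next lemma is a version of the combinatorial argument underlying the Langlands classification (compare \cite[\S6]{Fr}).

\begin{lem}\label{words}
Let $F$ be a form on $G_n$.

(i) If $F$ is not square-integrable, one of its prefixes is a segment with centre $\geq0$.

(ii) If $F$ is square-integrable, then in any prefix the exponents of each type that occurs have negative sum.
\end{lem}

We first show that a non-zero form on $\GL_m$ with cuspidal support $X$ has a word that is a concatenation of segments with non-increasing centres.

Attach to a word the polygon on $[0,m]$ that starts at $0$ and has slope $u_i$ on an interval of length $d_i$. Its vertices are the ends of these intervals. Consider the words for which the least concave majorant of the polygon has the largest integral. Among them, choose one with the most vertices on the majorant. Cut it at these vertices. This gives blocks with non-increasing means.

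Take the corresponding constant term, and its component in which each block has the given cuspidal support. The polygon of any word of this component passes through the cutting points. By our choice, it has the same majorant and no other vertex on it. So the component is square-integrable modulo the centre, and each block is a segment.

Applying this to $F_X$, we see that any prefix of $F$ has a rearrangement that is again a prefix and consists of segments with non-increasing centres. In case (i), start from a prefix with $\sum d_iu_i\geq0$. The first centre is then $\geq0$. In case (ii), the first centre is negative, hence all the centres are. This proves the lemma.

\subsection{A Green formula}

Let $F$ and $R$ be forms on $G_n$. A \emph{match} of $F$ with $R$ is a non-empty multiset $X$ such that $F_X\neq0$ and $R_{-X}\neq0$.

\begin{lem}\label{green}
Let $R$ be a square-integrable eigenform with Laplace eigenvalue $\lambda$, and let $F$ be a form with $(\Delta-\lambda)F=cR$.

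(i) If there is no match, then $c=0$.

(ii) Suppose that there is exactly one match $X$, and that
$$F_X=|\det|^{s_0}\varphi_J,\qquad R_{-X}=|\det|^{-s_0}\sum_{j=0}^J(\log|\det|)^j\varphi_j .$$
Here $s_0>0$, the $\varphi_j$ are invariant under the positive real scalars of $\GL_m$ and square-integrable modulo them, and $\varphi_J\neq0$. Then $c\neq0$.
\end{lem}

Let $T\in\R^n$ be sufficiently regular, and write $\Lambda^T$ for Arthur's truncation operator, on $G_n$ or on $M_m$. For forms $\varphi,\varphi'$ on $M_m$, let $B_m^T(\varphi,\varphi')$ be the integral of $\Lambda^T\varphi\cdot\overline{\varphi'}$ over the part of $M_m(\Q)\backslash M_m(\A)$ where $\log|\det|=T_1+\dots+T_m$. Let $\partial$ be differentiation along the centre of $\GL_m(\R)$, with $\partial|\det|^s=s|\det|^s$. We claim that there are constants $c_m>0$ such that, for all forms $F,F'$,
\begin{equation}\label{greenformula}
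\langle\Lambda^T\Delta F,F'\rangle-\langle\Lambda^TF,\Delta F'\rangle
=\sum_{m=1}^nc_m\bigl(B^T_m(F_m,\partial F'_m)-B^T_m(\partial F_m,F'_m)\bigr).
\end{equation}

Every form is a sum of Taylor coefficients of cuspidal Eisenstein series multiplied by polynomials that clear their poles (\cite{Fr}, \cite[Theorem 1.4]{FS}). Cusp forms count here as Eisenstein series for the whole group. Truncation commutes with taking Taylor coefficients. So it is enough to treat $F=E(\varphi,\mu)$ and $F'=E(\varphi',\mu')$, with $\varphi,\varphi'$ cuspidal eigenforms and $\mu,\mu'$ in general position.

Langlands' formula \cite[\S4]{Ar80} reads
\begin{equation}\label{langlands}
\langle\Lambda^TF,F'\rangle=\sum_{P,w,w'}\langle M(w,\mu)\varphi,M(w',\mu')\varphi'\rangle\,\frac{e^{(\eta,T)}}{\theta_P(\eta)},\qquad\eta=w\mu+\overline{w'\mu'} .
\end{equation}
The polynomial $\theta_P(\eta)$ is the product of the $\eta(\alpha_m^\vee)$ over the $m$ with $P\subset Q_m$, divided by the covolume of the lattice of the corresponding coroots.

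If some term is non-zero, $\varphi$ and $\varphi'$ have the same Casimir eigenvalue. The left side of (\ref{greenformula}) is therefore obtained by multiplying each term by $(\xi,\eta)$, where $\xi=\overline{w'\mu'}-w\mu$. Now
$$(\xi,\eta)=\sum_{m:\,P\subset Q_m}(\xi_1+\dots+\xi_m)\,\eta(\alpha_m^\vee).$$
The factor $\eta(\alpha_m^\vee)$ turns $\theta_P$ into its analogue for $M_m$, up to a positive constant depending only on $m$. The factor $\xi_1+\dots+\xi_m$ is $m$ times the difference of the eigenvalues of $\partial$. So, by (\ref{langlands}) on $M_m$, the terms of index $m$ add up to the term of index $m$ in (\ref{greenformula}). This proves the claim.

Now take $F'=R$ and $T=tT_0$, with $T_0$ in general position in the positive chamber. Use (\ref{langlands}) and Franke's theorem, on $G_n$ and on the $M_m$. They show that each term of (\ref{greenformula}) is a finite sum of functions $p(t)e^{at}$, with $p$ a polynomial and $a$ real. They also show that the pair $(F_X,R_Y)$ can contribute to $a=0$ only if $Y=-X$. We compare the parts with $a=0$.

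The operators $\Lambda^T$ are orthogonal projections on $L^2$ and tend strongly to the identity. The left side is $c\langle\Lambda^TR,R\rangle$, so its part with $a=0$ is $c\|R\|^2$. In case (i) the part with $a=0$ of the right side is zero. In case (ii) it is a polynomial in $\ell=T_1+\dots+T_m$ with leading term $-2s_0c_m\|\varphi_J\|^2\ell^J$, which is not zero. The lemma follows.

\subsection{Eisenstein series attached to a segment}\label{eisenstein}

Let $f$ be a square-integrable eigenform with parameter $\psi$. Let $I=[x,y]_\rho$ be a segment of length $a$, and $\varphi_I$ the eigenform on $\GL_{ad_\rho}$, square-integrable modulo the centre, whose word is $I$. We denote by $E(I,f;s)$ the spherical Eisenstein series induced from $\varphi_I|\det|^s\otimes f$. For empty $I$ we put $E(I,f;s)=f$.

This series is meromorphic in $s$. It is holomorphic at $s=0$ if $x+y=0$, since that point is then on the unitary axis \cite{La}. Its leading Laurent coefficient at $s=0$ is an eigenform with multiset $\mm(\psi)+I+(-I)$. Its Laplace eigenvalue is a constant minus $ad_\rho(s+(x+y)/2)^2$.

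The constant terms are given by the usual sum over double cosets in the Weyl group (see \cite[\S6]{BL} for non-cuspidal data). We need two consequences.

First, each word of a Laurent coefficient of $E(I,f;s)$ at $s=0$ is a shuffle of three sequences
\begin{equation}\label{shuffle}
(\rho^x,\dots,\rho^k),\qquad(\rho^{-y},\dots,\rho^{-k-1}),\qquad\text{a word of }f,
\end{equation}
for some $k$ with $x-1\leq k\leq y$. By Lemma \ref{words}(ii) applied to $f$, this implies:

\medskip
\noindent$(**)$ {\sl In any prefix of such a coefficient, the exponents of each type other than $\rho$ that occurs have negative sum. Hence all the letters of a match of this coefficient with a square-integrable form have type $\rho$.}
\medskip

Second, suppose that no word of $f$ begins with a letter of type $\rho$. Consider the part of the constant term of $E(I,f;s)$ along $Q_{d_\rho}$ that lies in twists of $\rho$ on $\GL_{d_\rho}$. Only two double cosets contribute. Up to non-zero constants they give
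\begin{equation}\label{first}
\varphi_\rho|\det|^{x+s}\otimes E([x+1,y]_\rho,f;s)
\ +\ \kappa(s)\,\varphi_\rho|\det|^{-y-s}\otimes E([x,y-1]_\rho,f;s),
\end{equation}
where $\varphi_\rho$ is the spherical vector of $\rho$. In the second term the last letter of $I$ has changed sign and has then been moved past the other letters of $I$. The Gindikin--Karpelevich formula, applied at all places, gives
\begin{equation}\label{kappa}
\kappa(s)=c_\psi(y+s)\,\frac{L(x+y+2s,\rho\times\rho)}{L(2y+2s,\rho\times\rho)},
\end{equation}
\begin{equation}\label{c}
c_\psi(z)=\frac{L(2z,\rho,\wedge^2)}{L(2z+1,\rho,\wedge^2)}\prod_{(\rho',b')\in\psi}\frac{L(z-(b'-1)/2,\rho\times\rho')}{L(z+(b'+1)/2,\rho\times\rho')} .
\end{equation}
In both formulas a telescoping product has been simplified. When $z\in\frac12\Z$ is positive, the denominators in (\ref{c}) are finite and non-zero.

\section{Poles of Eisenstein series and cuspidality}

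\subsection{A necessary condition}

\begin{prop}\label{necessary}
Let $\psi$ be the parameter of a cuspidal eigenform $f$, and let $(\rho,b)\in\psi$ with $b\geq2$. Then there is a pair $(\rho',b-1)\in\psi$ with $L(1/2,\rho\times\rho')=0$.
\end{prop}

We argue as in \cite[\S6]{Mo11}. Put $y=(b-1)/2>0$. At $z=y$, the factor of (\ref{c}) indexed by $(\rho,b)$ has a pole, and $L(2z,\rho,\wedge^2)$ has no zero. The numerator indexed by $(\rho',b')$ is evaluated at $(b-b')/2$, so it can vanish only if $b'=b-1$. If the conclusion were false, $c_\psi$ would have a pole at $y$.

Since $f$ is cuspidal, (\ref{first}) is then the only non-zero proper constant term of $E([y,y]_\rho,f;s)$. This series would have a pole at $s=0$, and the only word of its leading coefficient would be $(\rho^{-y})$. That coefficient would be a square-integrable eigenform with multiset $\mm(\psi)+\{\rho^y,\rho^{-y}\}$. For this multiset the left side of (\ref{mult}) equals $2$, contradicting Proposition \ref{arthur}.

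\subsection{Holomorphy}

In this subsection and the next we fix an integer $B\geq2$ and two elements $\rho,\rho'$ of $\cC$ with $L(1/2,\rho\times\rho')=0$. One is orthogonal and the other symplectic, in either order. Call a parameter $\psi$ \emph{admissible} if
\begin{itemize}
\item $b\leq B$ whenever $(\rho,b)\in\psi$;
\item $(\rho',b')\in\psi$ for every $b'$ with $1\leq b'<B$ of the parity required by $\rho'$.
\end{itemize}
Call a segment $[x,y]_\rho$ \emph{admissible} if $x+y\geq0$, $2y<B$, and $2y+1$ has the parity required by $\rho$.

\begin{lem}\label{holomorphy}
Let $f$ be a square-integrable eigenform with admissible parameter $\psi$. Suppose that no word of $f$ begins with a letter of type $\rho$. Then $E(I,f;s)$ is holomorphic at $s=0$ for every admissible segment $I=[x,y]_\rho$.
\end{lem}

We use induction on the length of $I$. The case $x+y=0$ is known, so assume that the integer $x+y$ is at least $1$. The two shorter segments in (\ref{first}) are admissible or empty, so the two series appearing there are holomorphic at $0$.

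We examine $\kappa$. At $z=y$ the numerator of (\ref{c}) has at most two simple poles. One comes from $(\rho,2y+1)$, if this pair is in $\psi$. The other comes from $(\rho,2y-1)$ if $y\geq1$ and this pair is in $\psi$, or from $L(2z,\rho,\wedge^2)$ if $y=1/2$. On the other hand $(\rho',2y)\in\psi$, and this pair gives a zero of order at least $2$. So $c_\psi$ is holomorphic at $y$. By (\ref{kappa}), $\kappa$ is holomorphic at $0$, except possibly for a simple pole in the case
\begin{equation}\label{special}
x+y=1,\qquad y\geq1,\qquad(\rho,2y+1)\in\psi .
\end{equation}

Suppose that $E(I,f;s)=s^{-k}R+s^{1-k}F+\cdots$ with $k\geq1$ and $R\neq0$. We show that $R$ is square-integrable. If not, Lemma \ref{words}(i) gives a prefix of $R$ that is a segment with centre $\geq0$. By $(**)$ its type is $\rho$.

Outside the case (\ref{special}), the expression (\ref{first}) is holomorphic, so no word of $R$ begins with a letter of type $\rho$. In the case (\ref{special}), such a word consists of $\rho^{-y}$ followed by a word of $E([1-y,y-1]_\rho,f;0)$. The initial parts of the symmetric segment $[1-y,y-1]_\rho$ have sum $\leq0$. So by (\ref{shuffle}) every prefix of $R$ made of letters of type $\rho$ has negative sum. In both cases the prefix given by Lemma \ref{words}(i) cannot exist, and $R$ is square-integrable.

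In the case (\ref{special}), the left side of (\ref{mult}) for the multiset of $R$ and $b=2y+1$ equals $2$. This contradicts Proposition \ref{arthur}.

In the other case, $(**)$ shows that $F$ has no match with $R$. Expanding the eigenvalue equation of $E(I,f;s)$ gives
$$(\Delta-\lambda)F=-ad_\rho(x+y)R,$$
where $\lambda$ is the eigenvalue of $R$ and $a$ is the length of $I$. This contradicts Lemma \ref{green}(i), and the proof is complete.

\subsection{A sufficient condition}

\begin{prop}\label{noletter}
Let $f$ be a square-integrable eigenform on $G_n$ with admissible parameter $\psi$. Then no word of $f$ begins with a letter of type $\rho$.
\end{prop}

We use induction on $n$, the case $n=0$ being trivial. Suppose that $f$ has prefixes all of whose letters have type $\rho$. Their sums of exponents are negative. Among those with the largest sum, choose one of greatest length, and let $Y$ be its multiset. We proceed in three steps.

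\medskip
\emph{The component $f_Y$ is square-integrable modulo the centre.} Consider first the general linear factor. A proper initial part of a prefix with multiset $Y$ is shorter than $Y$, and its sum is at most that of $Y$, which is negative. So it has a smaller mean, and Langlands' criterion is satisfied.

Suppose that the criterion fails on the symplectic factor. By Lemma \ref{words}(i), $f$ then has a prefix formed by an arrangement of $Y$ followed by a segment with centre $\geq0$. By Lemma \ref{words}(ii) this segment has type $\rho$. The new prefix is longer than $Y$ and its sum is no smaller, contrary to the choice of $Y$.

It follows that $Y=-I$ for a segment $I=[x,y]_\rho$ with centre $s_0>0$, and that
$$f_Y=|\det|^{-s_0}\sum_{j=0}^J(\log|\det|)^j\varphi_j,\qquad
\varphi_J=\varphi_I|\det|^{-s_0}\otimes f_0\neq0,$$
with all the $\varphi_j$ square-integrable. The form $f_0$ is a square-integrable eigenform on a smaller symplectic group, and its parameter $\psi_0$ satisfies $\mm(\psi)=\mm(\psi_0)+I+(-I)$.

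\medskip
\emph{The form $F=E(I,f_0;0)$ is defined.} The relation between the multisets shows that $\psi$ and $\psi_0$ have the same pairs with first entry different from $\rho$. It also shows that $\psi_0$ and $I$ are admissible. By induction, no word of $f_0$ begins with a letter of type $\rho$. So Lemma \ref{holomorphy} applies. The forms $F$ and $f$ have the same multiset, hence the same Laplace eigenvalue.

\medskip
\emph{The only match of $F$ with $f$ is $I$.} Let $X$ be a match. By $(**)$ all its letters have type $\rho$. So the corresponding prefix of $F$ takes no letter from the word of $f_0$ in (\ref{shuffle}). Thus $X$ is the union of an initial part of $[x,y]_\rho$ and an initial part of $[-y,-x]_\rho$.

Every non-empty final part of $[x,y]_\rho$ has positive sum, because $x+y>0$. Hence the sum of $X$ is at most that of $I$. Equality holds only when the first part is all of $I$ and the second is empty. But $-X$ is the multiset of a prefix of $f$, so the choice of $Y$ forces equality. Therefore $X=I$, and only the identity double coset contributes to $F_I$. That is,
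$$F_I=\varphi_I\otimes f_0=|\det|^{s_0}\varphi_J.$$

\medskip
We can now apply Lemma \ref{green}(ii) with $R=f$. It gives $c\neq0$, whereas here $c=0$. This contradiction proves the proposition.

\begin{thm}\label{chains}
Let $\tau\in\cC$ be orthogonal and $\tau'\in\cC$ symplectic, with $L(1/2,\tau\times\tau')=0$. Let $B\geq2$, and let $S$ be a finite set of orthogonal elements of $\cC$ other than $\tau$. Suppose that
$$\psi=\{(\tau,b):b\leq B\text{ odd}\}\cup\{(\tau',b):b\leq B\text{ even}\}\cup\{(\sigma,1):\sigma\in S\}$$
satisfies $\sum d_\rho b=2n+1$. Then there is a cuspidal eigenform on $G_n$ with parameter $\psi$.
\end{thm}

Proposition \ref{arthur} gives a square-integrable eigenform $f$ with parameter $\psi$. The parameter is admissible for $(\rho,\rho')=(\tau,\tau')$ and for $(\rho,\rho')=(\tau',\tau)$. So no word of $f$ begins with a letter of type $\tau$ or $\tau'$. An element of $S$ occurs only once in $\mm(\psi)$, so by (\ref{contained}) it occurs in no word. Hence $f$ has no prefix and is cuspidal.

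\section{Applications to the first eigenvalue}

\subsection{The contribution of the general linear groups}

Let $\nu_1,\dots,\nu_d$ be the archimedean parameters of $\rho\in\cC$. They satisfy $\sum\nu_i=0$ and $|\re\nu_i|<1/2$. Put $e(\rho)=-\frac12\sum\nu_i^2$, which is real. Summing the squares of the archimedean parameters of $\mm(\psi)$, we find that an eigenform with parameter $\psi$ has eigenvalue
\begin{equation}\label{eigenvalue}
\lambda(\psi)=\lambda_0(n)+\sum_{(\rho,b)\in\psi}b\,e(\rho)-\frac1{24}\sum_{(\rho,b)\in\psi}d_\rho\,b(b^2-1).
\end{equation}

The next lemma is an explicit form of Miller's theorem \cite{Mi}. The proof is a simple version of his positivity argument, which goes back to Stark and Odlyzko.

\begin{lem}\label{miller}
If $\rho\in\cC$ and $\rho\neq\mathbf 1$, then $e(\rho)>4d_\rho$.
\end{lem}

If $d_\rho=2$, then $e(\rho)+1/4$ is a cuspidal eigenvalue of the hyperbolic Laplacian for $\SL_2(\Z)$. It is at least $3\pi^2/2$ by Roelcke's classical bound, which is enough.

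Let $d=d_\rho\geq3$. The function $s(s-1)L(s,\rho\times\rho)$ is entire of order one \cite{GS}. Its Hadamard product and functional equation show that its logarithmic derivative at $s=3$ is positive. The finite places contribute a non-positive amount to this derivative. Put $w_{ij}=3+\nu_i+\overline{\nu_j}$. Then
$$\frac13+\frac12+\frac12\sum_{i,j}\Bigl(\re\frac{\Gamma'}{\Gamma}\Bigl(\frac{w_{ij}}2\Bigr)-\log\pi\Bigr)>0 .$$
By Stirling's formula, $\re(\Gamma'/\Gamma)(z)\leq\log|z|$ for $\re z\geq1$. So the geometric mean of the $|w_{ij}|^2$ is at least $4\pi^2e^{-10/(3d^2)}>27$. Their arithmetic mean is $9+\frac2d\sum|\nu_i|^2$. Hence $\sum|\nu_i|^2>9d$, and
$$e(\rho)=\frac12\sum|\nu_i|^2-\sum(\re\nu_i)^2>\frac{9d}2-\frac d4>4d .$$

\begin{lem}\label{filler}
Let $\tau\in\cC$ and $M\geq6$. There is a set $S$ of orthogonal elements of $\cC$ other than $\tau$ with $\sum_{\sigma\in S}d_\sigma=M$ and $\sum_{\sigma\in S}e(\sigma)=O(M^{3/2})$.
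\end{lem}

Let $u_1,u_2,\dots$ be the even Hecke--Maass cusp forms for $\SL_2(\Z)$, ordered by eigenvalue. By Selberg's Weyl law, $e(u_j)=O(j)$. As they have level one, none is dihedral and no two are twists of each other.

So the lifts $\Sym^2u_j$ \cite{GJ} and $u_i\boxtimes u_j$ for $i<j$ \cite{Ra} are cuspidal. They lie in $\cC$ and have degrees $3$ and $4$. The $\Sym^2u_j$ are distinct by \cite{Ra}, and orthogonal because their degree is odd. The $u_i\boxtimes u_j$ are distinct and orthogonal, because their exterior squares are $\Sym^2u_i\boxplus\Sym^2u_j$.

Write $M=3k+4l$ with $0\leq k\leq3$ and $l\geq0$. Choose $k$ lifts of the first kind and $l$ of the second, all different from $\tau$. This can be done with indices $O(\sqrt M)$, so each lift has $e(\sigma)=O(\sqrt M)$.

\subsection{The lower bound}

\begin{thm}\label{lower}
For all $n\geq1$,
$$\lambda_1(n)>\lambda_0(n)+\frac{32n}7-\frac{(2n+1)^2}{12\,\delta}.$$
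In particular $\lambda_1(n)>\lambda_0(n)$ for $n\leq40$.
\end{thm}

Let $\psi$ be the parameter of a cuspidal eigenform. We estimate the two sums in (\ref{eigenvalue}).

Let $N'=\sum d_\rho b$, summed over the pairs with $\rho\neq\mathbf 1$. If $(\mathbf 1,b)\in\psi$ and $b\geq3$, Proposition \ref{necessary} gives a pair $(\rho',b-1)$ with $\rho'$ symplectic. That pair contributes at least $2(b-1)\geq4b/3$ to $N'$. Hence $2n+1\leq1+\frac34N'+N'$, so $N'\geq8n/7$. By Lemma \ref{miller}, the first sum exceeds $32n/7$.

For the second sum, put $D_b=\sum_{\rho:(\rho,b)\in\psi}d_\rho$ and $N_b=\sum_{c\leq b}cD_c$. Suppose that $D_b\neq0$. Repeated use of Proposition \ref{necessary} gives $D_c+D_{c-1}\geq\delta$ for $2\leq c\leq b$. If $\delta=\infty$ this forces $b=1$, and the second sum vanishes. Otherwise
$$N_b+N_{b-1}\geq\sum_{c=2}^b\Bigl(c-\frac12\Bigr)(D_c+D_{c-1})\geq\frac{\delta(b^2-1)}2 .$$
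It follows that
$$(2n+1)^2=\sum_b(N_b^2-N_{b-1}^2)=\sum_bbD_b(N_b+N_{b-1})\geq\frac\delta2\sum_bD_b\,b(b^2-1).$$
This proves the inequality. The last assertion holds because $\delta\geq3$ and $32n/7\geq(2n+1)^2/36$ for $1\leq n\leq40$.

\subsection{The asymptotic formula}

\begin{thm}\label{asymptotic}
As $n\to\infty$, one has $\lambda_1(n)=\lambda_0(n)-n^2/(3\delta)+O(n^{3/2})$.
\end{thm}

The lower bound follows from Theorem \ref{lower}.

Suppose that $\delta=\infty$. Take $S$ as in Lemma \ref{filler} with $M=2n+1$, and put $\psi=\{(\sigma,1):\sigma\in S\}$. The eigenform given by Proposition \ref{arthur} is cuspidal by (\ref{contained}). Its eigenvalue is $\lambda_0(n)+O(n^{3/2})$.

Suppose that $\delta<\infty$, and fix $\tau,\tau'$ attaining it. The pairs $(\tau,b)$ and $(\tau',b)$ of Theorem \ref{chains} satisfy
$$\sum d_\rho b=\frac{\delta B^2}4+O(B),\qquad\sum d_\rho\,b(b^2-1)=\frac{\delta B^4}8+O(B^3).$$
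Take the largest $B$ for which the first sum is at most $2n-5$. Then $B^2=8n/\delta+O(\sqrt n)$. The remaining degree $M$ satisfies $6\leq M=O(\sqrt n)$, and we complete the parameter by Lemma \ref{filler}.

By Theorem \ref{chains} we obtain the parameter of a cusp form. The first sum in (\ref{eigenvalue}) is $O(B^2+M^{3/2})=O(n)$. The last term is
$$-\frac{\delta B^4}{192}+O(B^3)=-\frac{n^2}{3\delta}+O(n^{3/2}).$$
This completes the proof.

\begin{cor}\label{equivalence}
The following are equivalent.

(i) $\lambda_1(n)>\lambda_0(n)$ for all $n$.

(ii) $\lambda_1(n)\geq\lambda_0(n)$ for infinitely many $n$.

(iii) $L(1/2,\tau\times\tau')\neq0$ for all orthogonal $\tau$ and symplectic $\tau'$ in $\cC$.
\end{cor}

Condition (iii) says that $\delta=\infty$. It implies (i) by Theorem \ref{lower}, and it follows from (ii) by Theorem \ref{asymptotic}.

\subsection{Example}

Suppose that $u$ is an even Hecke--Maass cusp form for $\SL_2(\Z)$ with eigenvalue $1/4+t^2$, and that $L(1/2,u)=0$. For odd $k$, apply Theorem \ref{chains} to
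$$\psi=\{(\mathbf 1,1),(u,2),(\mathbf 1,3),\dots,(u,2k)\},\qquad 2n+1=3k^2+2k .$$
By (\ref{eigenvalue}) we obtain a cusp form for $\Sp_{2n}(\Z)$ with eigenvalue
$$\lambda_0(n)+k(k+1)\Bigl(t^2-\frac{3k^2+k-1}{12}\Bigr).$$
It is exceptional as soon as $k\geq2|t|$. So the non-vanishing of $L(1/2,u)$ follows from Selberg's bound in a single degree $n$, of size about $6t^2$.

\end{document}
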